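\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\title{Closed $\gl$-regular Nijenhuis manifolds\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the global structure of $\gl$-regular Nijenhuis operators on closed manifolds of any dimension; so far it was known for surfaces. In the real analytic case we prove that different non-constant eigenvalues never collide, that they fibre a finite covering of the manifold over a torus, and that the singular points belong to an explicit discrete list. Operators without constant eigenvalues are classified, also in the smooth category. They admit action--angle coordinates and live on finite quotients of torus bundles over tori. As corollaries we obtain topological obstructions in all dimensions and confirm a conjecture of Bolsinov, Konyaev and Matveev on surfaces.
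\end{abstract}

\tableofcontents

\section{Basic definitions and main results}\label{sect:intro}

A $(1,1)$-tensor field $L$ is a \emph{Nijenhuis operator} if
\begin{equation}\label{eq:nij}
[L\xi,L\eta]=L\bigl([L\xi,\eta]+[\xi,L\eta]-L[\xi,\eta]\bigr)
\end{equation}
for all vector fields $\xi,\eta$. It is \emph{$\gl$-regular} if at every point each eigenvalue has a single Jordan block or, equivalently, if every tangent space contains a cyclic vector. A point is \emph{singular} if the Jordan type of $L$ is not constant in any neighbourhood of it. We write $L-c$ for $L-c\cdot\mathrm{Id}$ and $\chi_L(t)=\det(t-L)$. Throughout, $\M$ is a closed connected manifold of dimension $n\ge2$, and all objects are $C^\infty$ unless stated otherwise.

Problem 5.10 of \cite{BMMT} asks for a description of the closed manifolds that carry $\gl$-regular Nijenhuis operators. Bolsinov, Konyaev and Matveev \cite{N3} answered it for real analytic surfaces. We study this problem, and the operators themselves, in every dimension.

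On $\M$, the non-real eigenvalues of a Nijenhuis operator are constant and have constant multiplicities \cite[Theorem 6.1]{N1}. Hence there is a factorisation
\begin{equation}\label{eq:PQ}
\chi_L(t)=P(t)\,Q(t),
\end{equation}
where $P$ is a monic real polynomial with constant coefficients and the roots $\mu_1\le\dots\le\mu_q$ of $Q$ are real. A \emph{plateau} of a function is a non-empty open set on which it is constant. We call $L$ \emph{tame} if \eqref{eq:PQ} can be chosen so that no $\mu_j$ has a plateau. Every real analytic operator is tame: take $P$ of maximal degree. We say that $L$ has \emph{no constant eigenvalues} if it is tame with $P=1$, that is, if no number is an eigenvalue on a non-empty open set.

Our first result concerns arbitrary Nijenhuis operators, $\gl$-regular or not.

\begin{Theorem}\label{main:1}
Let $L$ be a Nijenhuis operator on $\M$, fix a factorisation \eqref{eq:PQ}, and let $\mu_j(\mathsf p)=\mu_{j+1}(\mathsf p)=c$. Assume that $\operatorname{rank}(L-c)\ge n-1$ at every point of $\M$, and that $\mu_j$ and $\mu_{j+1}$ have no plateaux in some neighbourhood of $\mathsf p$. Then $\mu_j\equiv\mu_{j+1}$ near $\mathsf p$.
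\end{Theorem}

\begin{Remark}{\rm
Neither assumption can be dropped, as is shown by the operators $\operatorname{diag}(\cos\phi_1,\cos\phi_2)$ and $\left(\begin{smallmatrix}0&1\\0&\sin\phi_2\end{smallmatrix}\right)$ on the two-torus. The statement is global: the series $O$, $P$ and $S$ of \cite{N3} consist of $\gl$-regular germs with colliding non-constant eigenvalues.}
\end{Remark}

The next theorem describes the spectrum completely.

\begin{Theorem}\label{main:2}
Let $L$ be a tame (for instance, real analytic) $\gl$-regular Nijenhuis operator on $\M$.
\begin{enumerate}
\item[{\rm(i)}] There are smooth functions $\lambda_1<\dots<\lambda_r$, $r\ge0$, without plateaux and with pairwise disjoint ranges, such that
\begin{equation}\label{eq:chi}
\chi_L(t)=P(t)\,(t-\lambda_1)^{k_1}\cdots(t-\lambda_r)^{k_r}.
\end{equation}
If $L$ is analytic, so are the $\lambda_i$.
\item[{\rm(ii)}] There are a regular covering $\M'\to\M$ of degree at most $2^r$ and a fibre bundle $\theta=(\theta_1,\dots,\theta_r):\M'\to\R^r/\Z^r$ such that $\lambda_i=\lambda_i(\theta_i)$ and $L^*\ddd\theta_i=\lambda_i\,\ddd\theta_i$.
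\end{enumerate}
Conversely, for any $P$, any $k_i\ge 1$ and any functions $\lambda_i(\theta_i)$ on the circle with pairwise disjoint ranges, \eqref{eq:chi} is the characteristic polynomial of a $\gl$-regular Nijenhuis operator on a torus.
\end{Theorem}

Thus a singular point arises only when a non-constant eigenvalue meets a constant one. To list these points, take $P$, $k\ge1$ and a function $\lambda(\theta)$, write $P(t)(t-\lambda(\theta))^{k-1}=t^d+\rho_{d-1}t^{d-1}+\dots+\rho_0$, and consider in coordinates $(\theta,\varphi^1,\dots,\varphi^d)$ the operator
\begin{equation}\label{eq:K}
K[P,k,\lambda]=\begin{pmatrix}
\lambda&0&\dots&0&0\\
1&0&\dots&0&-\rho_0\\
0&1&\dots&0&-\rho_1\\
\vdots&&\ddots&&\vdots\\
0&0&\dots&1&-\rho_{d-1}
\end{pmatrix}.
\end{equation}

\begin{Corollary}\label{cor:sing}
Every germ of a real analytic $\gl$-regular Nijenhuis operator on a closed manifold is a direct sum of a constant $\gl$-regular operator and of germs at the origin of the operators
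$$K\bigl[(t-c)^l,\;k,\;c\pm\theta^s\bigr],\qquad l\ge0,\quad k,s\ge1,$$
the summands having disjoint spectra. Each such sum occurs on a torus.
\end{Corollary}

In the absence of singular points, the non-constant eigenvalues split off globally. Let $X(\lambda,k)$ be the domain $\{1-\lambda'(x_0)\,x_1>0\}$ in $\R^k(x_0,\dots,x_{k-1})$, or the line $\R$ if $k=1$, with the operator
\begin{equation}\label{eq:block}
L^*\ddd x_j=\lambda(x_0)\,\ddd x_j+\ddd x_{j-1}-j\,\lambda'(x_0)\,x_j\,\ddd x_0\qquad(x_{-1}=0).
\end{equation}

\begin{Theorem}\label{main:3}
If the operator in Theorem \ref{main:2} has no singular points, then the universal covering $(\widetilde\M,L)$ is isomorphic to a direct product
$$X(\lambda_1,k_1)\times\dots\times X(\lambda_r,k_r)\times Y,$$
where the operator on $Y$ has the constant characteristic polynomial $P$.
\end{Theorem}

We come to the classification. Let $k_1+\dots+k_r=n$ and $m=n-r$. Choose $1$-periodic functions $\lambda_1,\dots,\lambda_r$ without plateaux and with pairwise disjoint ranges. Choose curves $f^i_j:\R\to(\R^m)^*$, $1\le j\le k_i-1$, that satisfy the linear ODEs
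\begin{equation}\label{eq:ode}
(f^i_j)'=j\,\lambda_i'\,f^i_{j+1}+\sum_{l=1}^{j}c^i_l\,f^i_{j+1-l},\qquad 1\le j\le k_i-2,
\end{equation}
with some functions $c^i_l$ of one variable, and such that the $m$ covectors $f^i_j(\theta_i)$ form a basis for every $\theta\in\R^r$. The corresponding \emph{toric model} is $\R^r(\theta)\times\R^m(\varphi)$ with the operator
\begin{equation}\label{eq:model}
L^*\alpha^i_j=\lambda_i(\theta_i)\,\alpha^i_j+\alpha^i_{j-1},\qquad
\alpha^i_{-1}=0,\quad\alpha^i_0=\ddd\theta_i,\quad\alpha^i_j=\langle f^i_j(\theta_i),\ddd\varphi\rangle\ \ (j\ge1).
\end{equation}
Its components do not depend on $\varphi$.

\begin{Theorem}\label{main:4}
The closed $\gl$-regular Nijenhuis manifolds without constant eigenvalues are precisely the closed quotients of toric models by groups of automorphisms acting freely and properly. The model can be chosen so that every deck transformation has the form
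\begin{equation}\label{eq:affine}
(\theta,\varphi)\mapsto\bigl(\psi_1(\theta_1),\dots,\psi_r(\theta_r),\;A\varphi+h(\theta)\bigr),\qquad A\in\mathrm{GL}(m,\Z),
\end{equation}
and those fixing $\theta$ are exactly the translations by $\Z^m$. Any isomorphism between two manifolds presented in this way lifts to a map of the form \eqref{eq:affine}.

In particular, such a manifold is aspherical, and a covering of degree at most $2^r$ is a $\mathsf T^{n-r}$-bundle over $\mathsf T^r$.
\end{Theorem}

These bundles can be far from trivial.

\begin{Theorem}\label{main:5}
For every $A\in\mathrm{SL}(n-1,\Z)$, the mapping torus of $A:\mathsf T^{n-1}\to\mathsf T^{n-1}$ carries a real analytic Nijenhuis operator that is a single Jordan block at each point and has a non-constant eigenvalue.
\end{Theorem}

A circle bundle over $\mathsf T^2$ is also a torus bundle over the circle. Hence a closed $3$-manifold has a finite covering with a $\gl$-regular Nijenhuis operator without constant eigenvalues if and only if it is finitely covered by a torus bundle over the circle, i.e., has Euclidean, Nil or Sol geometry.

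The following obstructions need no tameness assumption.

\begin{Corollary}\label{cor:top}
Let $L$ be a $\gl$-regular Nijenhuis operator on $\M$. Then $T\M$ is a sum of real and complex line bundles, and all real Pontryagin classes of $\M$ vanish. If $L$ has a real eigenvalue, then the Euler characteristic of $\M$ is zero; if moreover $L$ is analytic, then $\pi_1(\M)$ is infinite.

In particular, $\mathbb CP^N$ for $N\ge2$ and $S^n$ for $n\ne1,2,3,7$ carry no $\gl$-regular Nijenhuis operator, and $S^3$, $S^7$ carry no analytic one.
\end{Corollary}

Finally, at the end of \cite[Section 6]{N3} it is conjectured that the examples given there essentially exhaust the analytic $\gl$-regular operators on closed surfaces. This is true up to finite coverings.

\begin{Corollary}\label{cor:surf}
Let $L$ be a real analytic $\gl$-regular Nijenhuis operator on a closed surface. Either $L=\alpha\,\mathrm{Id}+\beta J$ for a complex structure $J$ and constants $\alpha,\beta$, or, after adding a constant and passing to a finite covering by a torus, $L$ is one of the following:
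\begin{itemize}
\item $L\xi=0$, and $L\eta=\xi$ or $L\eta=c\,\eta$, for a global frame $\xi,\eta$ and a constant $c\neq0$;
\item $\left(\begin{smallmatrix}0&g(\phi_1,\phi_2)\\0&f(\phi_2)\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}f(\phi_2)&g(\phi_1,\phi_2)\\0&f(\phi_2)\end{smallmatrix}\right)$ in angle coordinates;
\item a lift of $\operatorname{diag}(f(\phi_1),g(\phi_2))$ with $\max f<\min g$.
\end{itemize}
\end{Corollary}

Section \ref{sect:outlook} relates these results to earlier work. Theorem \ref{main:1} is proved in Section \ref{sect:1}, and Theorem \ref{main:2} with the three corollaries in Section \ref{sect:2}. Theorem \ref{main:3} is proved in Section \ref{sect:3}, and Theorems \ref{main:4} and \ref{main:5} in Section \ref{sect:4}.

\section{Outlook and motivation}\label{sect:outlook}

The programme of \cite{N1} has three goals: local normal forms, singular points, and global properties. For the third, \cite{N1} shows that on a closed manifold non-real eigenvalues are constant and differentially non-degenerate singular points do not occur. The closest result to ours is \cite[Theorem 1.3]{N3} on analytic surfaces. Its proof classifies all two-dimensional singular germs and then tests each series for compatibility with compactness. Already in dimension three the local classification is posed as a problem in \cite[Problem 62]{BKM26}, and partial results are in \cite{AM}. The germs with $l=2$, $k=1$ of Corollary \ref{cor:sing} appear there.

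We use no classification of singular germs. Once the spectrum is real, the eigenvalues are Lipschitz by a theorem of Bronshtein. This is enough to attach to each of them a codimension one foliation that extends through the singular points. Two eigenvalues collide exactly where their foliations are tangent, and then they collide along a whole leaf. Classical arguments of Haefliger and Reeb show that such a leaf is compact and that the collision spreads to the neighbouring leaves. The resulting order of the eigenvalues resembles the one known for geodesically equivalent Riemannian metrics \cite{Mat}, but no metric is involved here.

Theorem \ref{main:4} is an analogue of the Arnold--Liouville theorem. The commuting flows, however, are not given in advance. We obtain them by taking real powers of deck transformations, after showing that these commute by a Poincar\'e linearisation argument. The block \eqref{eq:block} is a variant of the local canonical form of a Jordan block from \cite[Section 4]{N1}; we construct it globally.

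We do not classify operators with constant eigenvalues, and so we do not settle Problem 5.10 in full. Such operators appear on the fibres in Theorem \ref{main:2} and on the factor $Y$ in Theorem \ref{main:3}, and they belong to foliation theory. For example, a Nijenhuis operator with $n$ distinct constant real eigenvalues is the same thing as $n$ codimension one foliations in general position. By Hardorp's theorem \cite{Har}, smooth triples of this kind exist on every closed orientable $3$-manifold. So analyticity is necessary in Corollary \ref{cor:top}, and constant eigenvalues must be excluded in Theorem \ref{main:4}. We do not know whether $S^7$ carries a smooth $\gl$-regular Nijenhuis operator.

\section{Proof of Theorem \ref{main:1}}\label{sect:1}

We use Bronshtein's theorem \cite{Br,PR}: the increasingly ordered roots of a monic polynomial with smooth coefficients and only real roots are locally Lipschitz functions of the parameters. Thus the $\mu_l$ are Lipschitz on $\M$.

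\begin{Lemma}\label{lem:sign}
For every $b\in\R$ and every vector field $\xi$, the flow of $(L-b)\xi$ preserves the sign ($+$, $0$ or $-$) of each function $\mu_l-b$.
\end{Lemma}

\begin{proof}
By \cite[Proposition 2.2]{N1}, $(L-t)^*\ddd\chi_L(t)=\chi_L(t)\,\ddd\tr L$. By Rademacher's theorem, all $\mu_l$ are differentiable at almost every point. At such a point, division by $\chi_L(t)$ gives
$$\sum_l\frac{(L-\mu_l)^*\ddd\mu_l}{t-\mu_l}=0\qquad\text{identically in }t.$$
If two roots coincide at this point, their difference has an extremum there, so their differentials coincide too. Taking residues, we get $(L-\mu_l)^*\ddd\mu_l=0$ for every $l$.

Put $\eta=(L-b)\xi$. Then $\ddd\mu_l(\eta)=(\mu_l-b)\,\ddd\mu_l(\xi)$, and so $|\ddd\mu_l(\eta)|\le C|\mu_l-b|$ almost everywhere. By Fubini's theorem, on almost every trajectory $\gamma$ of $\eta$ this holds for almost all times. Gronwall's inequality yields
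$$e^{-C|s|}\,|\mu_l(\gamma(0))-b|\le|\mu_l(\gamma(s))-b|\le e^{C|s|}\,|\mu_l(\gamma(0))-b|.$$
By continuity this estimate holds on all trajectories, which proves the lemma.
\end{proof}

Since $\M$ is compact, there is an open interval $I\ni c$ such that $\operatorname{rank}(L-b)\ge n-1$ on $\M$ for all $b\in I$. Let $\mu$ be $\mu_j$ or $\mu_{j+1}$. On $U=\mu^{-1}(I)$ we have the locally Lipschitz hyperplane field $\im(L-\mu)$.

\begin{Lemma}\label{lem:fol}
This field is tangent to a topological foliation $\mathcal F_\mu$ of $U$ with smooth leaves. On each leaf, $\mu$ equals a constant $b$, and every function $\mu_l-b$ has constant sign.
\end{Lemma}

\begin{proof}
For fixed $b$, the fields $(L-b)\xi$ form a locally finitely generated module. It is closed under the bracket, since $L-b$ satisfies \eqref{eq:nij}. By Hermann's theorem \cite{Her}, the orbits of the flows of these fields are immersed submanifolds with tangent spaces $\im(L-b)$. For $\mathsf q\in U$, take the orbit through $\mathsf q$ with $b=\mu(\mathsf q)$. By Lemma \ref{lem:sign}, the signs of $\mu_l-b$ are constant on it. In particular $\mu\equiv b$, so the orbit is an integral hypersurface of $\im(L-\mu)$. These hypersurfaces partition $U$.

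In suitable local coordinates $(y,z)\in\R^{n-1}\times\R$, the field is given by $\ddd z=a(y,z)\,\ddd y$ with Lipschitz $a$. Uniqueness and continuous dependence for ODEs, applied along the rays of the $y$-space, show that the hypersurfaces are locally the graphs $z=h(y,z_0)$, with $h$ continuous and strictly increasing in $z_0$. This gives foliation charts.
\end{proof}

\begin{Lemma}\label{lem:compact}
All leaves of $\mathcal F_\mu$ passing sufficiently close to $\mathsf p$ are compact.
\end{Lemma}

\begin{proof}
Let $I_0\subset I$ be a compact interval with $c$ in its interior, and let $V\subset\mu^{-1}(I_0)$ be an open neighbourhood of $\mathsf p$ in which $\mu$ has no plateaux. Cover the compact set $\mu^{-1}(I_0)$ by finitely many small foliation charts, each with a compact smooth transversal arc. A leaf in this set is compact if and only if it meets the arcs in finitely many points. A Lipschitz function on an arc takes almost every value finitely many times. Hence, for almost all $b\in I_0$, all leaves in $\mu^{-1}(b)$ are compact. On every non-empty open subset of $V$, the values of $\mu$ contain an interval. So the compact leaves are dense in $V$.

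It remains to show that a limit of compact leaves is compact. We recall Haefliger's argument \cite{H62}, which needs no more regularity than we have. Take a compact domain in $U$ with smooth boundary that contains $\mu^{-1}(I_0)$ in its interior, and work on its double covering $W$ on which $\mathcal F_\mu$ is co-oriented. Intersection with loops assigns to each compact leaf over $\mu^{-1}(I_0)$ a class in the finite-dimensional space $H^1(W;\R)$. Choose compact leaves $S_1,\dots,S_\nu$ whose classes span all these classes.

Suppose that a leaf $S$ meeting the preimage of $V$ is not compact. Then it meets some transversal arc in infinitely many points. Among them there are $z_1<z_2<z_3$ such that the segment $[z_1,z_3]$ is disjoint from $S_1,\dots,S_\nu$. Close this segment up by a path in $S$. The resulting loop misses $S_1,\dots,S_\nu$, so it has zero intersection number with every compact leaf over $\mu^{-1}(I_0)$. But such leaves accumulate at a point of $S$, and hence at $z_2$. A compact leaf passing near $z_2$ is disjoint from $S$ and crosses the segment at least once, always in the same direction. This is a contradiction.
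\end{proof}

Let $S$ be the orbit through $\mathsf p$ of the fields $(L-c)\xi$. It is a common leaf of $\mathcal F_{\mu_j}$ and $\mathcal F_{\mu_{j+1}}$, and it is compact. Consider a thin tubular neighbourhood $S\times(-1,1)$, passing to a double covering if $S$ is one-sided. For both foliations, the holonomy of $S$ is trivial. Indeed, suppose that a holonomy germ $h$, which is increasing and fixes $0$, moves a point $z$ close to $0$. Then the iterates of $z$ under $h$ or under $h^{-1}$ are infinitely many points of one leaf on a compact transversal, contrary to Lemma \ref{lem:compact}. By Reeb's local stability theorem \cite{CC}, for each of the two foliations a neighbourhood of $S$ is filled by leaves that are graphs over $S$.

Let $S'$ be a leaf of $\mathcal F_{\mu_j}$ close to $S$. Among the leaves of $\mathcal F_{\mu_{j+1}}$ meeting the compact set $S'$ there is a highest one. It touches $S'$ from above at some point, where therefore $\im(L-\mu_j)=\im(L-\mu_{j+1})$. For $b\ne b'$, the images of $L-b$ and $L-b'$ span the whole tangent space. Hence $\mu_j=\mu_{j+1}$ at this point and, by Lemma \ref{lem:fol}, on all of $S'$. The leaves $S'$ fill a neighbourhood of $\mathsf p$, and Theorem \ref{main:1} is proved.

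\section{Proof of Theorem \ref{main:2} and its corollaries}\label{sect:2}

Let $L$ be tame and $\gl$-regular. By Theorem \ref{main:1}, each closed set $\{\mu_j=\mu_{j+1}\}$ is open, so it is empty or equal to $\M$. This gives \eqref{eq:chi} with $\lambda_1<\dots<\lambda_r$ everywhere. Being a simple root of $\partial_t^{k_i-1}Q$, the function $\lambda_i$ is smooth, and it is analytic if $L$ is.

By Lemmas \ref{lem:fol} and \ref{lem:compact}, $\im(L-\lambda_i)$ is tangent to a smooth foliation $\mathcal F_i$ with compact leaves, on which $\lambda_i$ is constant. Let $\M'$ be the smallest covering on which all $\mathcal F_i$ are co-orientable; it is regular, of degree at most $2^r$. On $\M'$ the holonomy of every leaf is trivial, as above. By Reeb stability, the leaves of $\mathcal F_i$ are the fibres of a bundle $\theta_i:\M'\to\R/\Z$. Thus $\lambda_i=\lambda_i(\theta_i)$ and $L^*\ddd\theta_i=\lambda_i\ddd\theta_i$.

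Eigencovectors with distinct eigenvalues are independent. Hence $\theta$ is a submersion of a closed manifold, so it is a surjective fibre bundle. Consequently $\lambda_i(\theta_i)<\lambda_{i+1}(\theta_{i+1})$ for \emph{all} pairs $\theta_i,\theta_{i+1}$, and the ranges are disjoint. This proves (i) and (ii).

For the converse, and for later use, we need a criterion. We write $\partial_i=\partial/\partial\theta_i$.

\begin{Lemma}\label{lem:inv}
Let an operator $L$ on $\R^r(\theta)\times\R^m(\varphi)$ act on vectors tangent to $\R^m$ by a matrix $B(\theta)$, and let $L\partial_i=\lambda_i(\theta_i)\partial_i+v_i(\theta)$ with $v_i$ tangent to $\R^m$. Then $L$ is Nijenhuis if and only if, for all $i$ and $s$,
\begin{equation}\label{eq:inv}
(B-\lambda_i)\,\partial_iB=0,\qquad(B-\lambda_i)\,\partial_iv_s=(B-\lambda_s)\,\partial_sv_i.
\end{equation}
\end{Lemma}

\begin{proof}
For two constant vectors in $\R^m$, both sides of \eqref{eq:nij} vanish. For $\partial_i$ and a constant vector $e\in\R^m$, \eqref{eq:nij} reads $\lambda_i(\partial_iB)e=B(\partial_iB)e$. For $\partial_i,\partial_s$ with $i\neq s$, it reads $\lambda_i\partial_iv_s-\lambda_s\partial_sv_i=B(\partial_iv_s-\partial_sv_i)$.
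\end{proof}

For the operator \eqref{eq:K}, $B$ is multiplication by $t$ on $\R[t]/(R)$ in the basis $1,t,\dots,t^{d-1}$, where $R=P(t)(t-\lambda)^{k-1}$. If $k=1$, then $B'=0$. Otherwise the only column of $B'$ that can be non-zero is $-\partial_\theta R=(k-1)\lambda'R/(t-\lambda)$, and it is annihilated by $B-\lambda$. So $K[P,k,\lambda]$ is Nijenhuis. The vector $\partial_\theta$ is cyclic, and the characteristic polynomial is $P(t)(t-\lambda)^k$. For periodic $\lambda$ the operator descends to a torus.

Now write $P=P_0P_1\cdots P_r$, where $P_i$, $i\ge1$, collects the roots lying in the range of $\lambda_i$. Take the direct product of the operators $K[P_i,k_i,\lambda_i]$ and of the constant companion matrix of $P_0$. The factors have disjoint spectra, so the product is $\gl$-regular. This completes the proof of Theorem \ref{main:2}.

\begin{proof}[Proof of Corollary \ref{cor:sing}]
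By the splitting theorem \cite[Theorem 3.1]{N1}, a Nijenhuis operator is locally a direct product according to any factorisation of $\chi_L$ into real factors without common roots. So we may consider a summand having, at the given point, one real eigenvalue $c$ or one pair of non-real eigenvalues. By \eqref{eq:chi}, its characteristic polynomial is either constant or $(t-c)^l(t-\lambda_i)^k$.

In \cite[Section 3]{N3} it is shown that any analytic curve with cyclic velocity is the last coordinate axis of a chart in which $L$ is in first companion form. In this chart the column $f$ of coefficients of $\chi_L$ satisfies $f_{x^{j}}=Lf_{x^{j+1}}$, and this system determines its Taylor series from its values on the axis. Hence an analytic $\gl$-regular germ is determined, up to isomorphism, by the restriction of $\chi_L$ to such a curve.

If $\chi_L$ is constant, the companion form is constant. Otherwise, a cyclic vector is transverse to the invariant hyperplane $T\mathcal F_i$, so $\lambda_i$ is non-constant on the curve. After a reparametrisation it equals $c\pm\theta^s$. The operator $K[(t-c)^l,k,c\pm\theta^s]$ has the same characteristic polynomial on its $\theta$-axis, so the two germs are isomorphic. To realise any given sum on a torus, apply the construction above to the functions $c\pm\varepsilon\sin^s2\pi\theta$ with small $\varepsilon>0$.
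\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Let $P$ in \eqref{eq:PQ} contain exactly the non-real eigenvalues. Then $T\M=\ker Q(L)\oplus\ker P(L)$. By $\gl$-regularity, $\ker(L-\mu_1)\cdots(L-\mu_l)$ has constant dimension $l$. These continuous subbundles form a full flag, so $\ker Q(L)$ is a sum of real line bundles. If $q\geq 1$, the Euler characteristic therefore vanishes.

The bundle $\ker P(L)$ is isomorphic to the sum of the complex generalised eigenbundles of the eigenvalues $\nu$ in the upper half-plane. Each of them is filtered by the images of the powers of $L-\nu$, and all quotients are isomorphic to the line bundle $E_\nu=T_{\mathbb C}\M/\im(L-\nu)$. By \eqref{eq:nij}, $\im(L-\nu)$ is involutive, so Bott's vanishing argument \cite{Bott} applies. Namely, $E_\nu$ has a connection that is flat along $\im(L-\nu)$. Its curvature is locally divisible by a $1$-form, and hence $c_1(E_\nu)^2=0$ in real cohomology. The total real Pontryagin class is a product of factors $1+c_1(E_\nu)^2$, so it equals $1$.

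If $L$ is analytic and has a real eigenvalue, then by Theorem \ref{main:2} it has an analytic eigenvalue $\lambda$, possibly constant. Then $\im(L-\lambda)$ defines an analytic codimension one foliation. By Haefliger's theorem \cite{H58}, no such foliation exists on a closed manifold with finite fundamental group.

Finally, $p_1(\mathbb CP^N)\ne0$ for $N\ge2$. On $S^n$ with $n\ge3$ all line bundles are trivial, so $S^n$ must be parallelisable and $n$ is $3$ or $7$. In odd dimension there is always a real eigenvalue.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surf}]
Apply Theorem \ref{main:2}. If $r=0$, the eigenvalues are constant. Either they are non-real, or the eigenlines become orientable on a finite covering and give the required frame. If $r=1$, a finite covering is a torus with angle coordinates in which $\mathcal F_1=\{\phi_2=\mathrm{const}\}$. Then $L$ is upper triangular, with diagonal $(c,\lambda_1)$ or $(\lambda_1,\lambda_1)$. If $r=2$, then $\theta$ is a covering and $L$ is the lift of $\operatorname{diag}(\lambda_1(\theta_1),\lambda_2(\theta_2))$.
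\end{proof}

\section{Proof of Theorem \ref{main:3}}\label{sect:3}

Since there are no singular points and no plateaux, no $\lambda_i$ takes a value that is a root of $P$. Hence $T\M=D_0\oplus D_1\oplus\dots\oplus D_r$, where $D_0=\ker P(L)$ and $L-\lambda_i$ is a nilpotent Jordan block of size $k_i$ on $D_i$. By the splitting theorem, $L$ is locally a direct product with respect to this decomposition.

Lift $\theta_i$ to a map $\widetilde\M\to\R$. Since $\theta_i:\M'\to\R/\Z$ is a bundle with connected fibres, the lift is a trivial bundle with connected and simply connected fibres. Fix $i$, omit it from the notation, and put $N=L-\lambda$. Then $\im N=\ker\ddd\theta$, and $\ker N$ is a line contained in $\im N^{k-1}$. A \emph{chain} is a sequence of functions $x_0=\theta,x_1,\dots,x_{k-1}$ on $\widetilde\M$ such that
\begin{equation}\label{eq:chain}
N^*\ddd x_j=\ddd x_{j-1}-j\,x_j\,\ddd\lambda\qquad(x_{-1}=0).
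\end{equation}
Put $w=1-\lambda'(\theta)\,x_1$. Since $N^*\ddd\theta=0$, equations \eqref{eq:chain} imply
\begin{equation}\label{eq:w}
(N^*)^j\ddd x_j=w\,\ddd\theta\quad(j\ge1),\qquad(N^*)^{j+1}\ddd x_j=0,\qquad N^*\ddd w=-w\,\ddd\lambda.
\end{equation}

\begin{Lemma}\label{lem:chain}
There is a chain with $w>0$.
\end{Lemma}

\begin{proof}
Let $k\ge2$. If $\ddd f$ vanishes on $\ker N$, define a $1$-form $\hat f$ on the fibres of $\theta$ by $\hat f(N\xi)=\ddd f(\xi)$. Fix a fibre, let $b$ be the value of $\lambda$ on it, and put $N_b=L-b$. Along this fibre the fields $N_b\xi$ are tangent to it, and \eqref{eq:nij} for $N_b$ gives
\begin{equation}\label{eq:hat}
\begin{aligned}
\ddd\hat f(N_b\xi,N_b\eta)&=(N_b\xi)(\eta f)-(N_b\eta)(\xi f)-\bigl([N_b\xi,\eta]+[\xi,N_b\eta]-N_b[\xi,\eta]\bigr)f\\
&=-\ddd(N_b^*\ddd f)(\xi,\eta).
\end{aligned}
\end{equation}
The form $\ddd\lambda$ vanishes on $\ker N\subset\ker\ddd\theta$, and $N_b^*\ddd\lambda=(\lambda-b)\ddd\lambda$ is closed. Hence $\hat\lambda$ is closed.

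Suppose that $x_0,\dots,x_{j-1}$ have been found, $1\le j\le k-1$. The form $\ddd x_{j-1}$ vanishes on $\ker N\subset\im N^j$, by \eqref{eq:w}. Equation \eqref{eq:chain} for $x_j$ is then the following linear equation on each fibre:
\begin{equation}\label{eq:lin}
\ddd x_j+j\,x_j\,\hat\lambda=\hat x_{j-1}.
\end{equation}
We have $N_b^*\ddd x_{j-1}=(\lambda-b)\ddd x_{j-1}+\ddd x_{j-2}-(j-1)x_{j-1}\ddd\lambda$, and the differential of this form is $j\,\ddd\lambda\wedge\ddd x_{j-1}$. By \eqref{eq:hat},
$$\ddd\hat x_{j-1}+j\,\hat\lambda\wedge\hat x_{j-1}=0.$$
This is the integrability condition of \eqref{eq:lin}. The fibres are simply connected, so \eqref{eq:lin} has a unique solution vanishing on a fixed section of $\theta$, and this solution is smooth on $\widetilde\M$. Finally, $w=1$ on the section and $\ddd w=-w\hat\lambda$ on the fibres, so $w>0$.
\end{proof}

Choose such a chain $x^i$ for each $i$. By \eqref{eq:w}, the forms $\ddd x^i_j$ give a coframe on $D_i$ and vanish on the other summands. Together the chains define a submersion
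$$x:\widetilde\M\to X=X(\lambda_1,k_1)\times\dots\times X(\lambda_r,k_r)$$
with kernel $D_0$. By \eqref{eq:chain}, it takes $L$ to the direct sum of the operators \eqref{eq:block}.

We claim that $x$ maps each leaf of $D=D_1\oplus\dots\oplus D_r$ diffeomorphically onto $X$. For each $i$, choose on $\M'$ a vector field $\xi_0\in D_i$ with $\ddd\theta_i(\xi_0)=1$, and set $\xi_j=N^j\xi_0$. As $\M'$ is closed, the lifts of these fields to $\widetilde\M$ are complete. By \eqref{eq:w},
$$\xi_j(x_l)=0\quad(l<j),\qquad\xi_0(x_0)=1,\qquad\xi_j(x_j)=w\quad(j\ge1),$$
and $\xi_j$ preserves the chains of the other blocks. Along a trajectory of $\xi_1$ we have $\dot x_1=1-\lambda'x_1$ with constant $\lambda'$, so $x_1$ runs through the whole interval on which $w>0$. Along a trajectory of $\xi_j$ with $j\ne1$, the function $x_j$ runs through $\R$ with constant non-zero speed.

Starting from a point $\mathsf q$, apply the flows of $\xi_0,\xi_1,\dots,\xi_{k-1}$ in this order, block after block. We obtain a map $\Psi$ from $\R^{\dim X}$ to the leaf of $D$ through $\mathsf q$. By the formulas above, $x\circ\Psi$ is triangular and is a diffeomorphism onto $X$. So $\Psi\circ(x\circ\Psi)^{-1}$ is a section of the restriction of $x$ to the leaf. This restriction is a local diffeomorphism, so the image of the section is open and closed in the leaf. The claim follows.

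Let $Y$ be a fibre of $x$. The leaves of $D$ now identify $\widetilde\M$ with $X\times Y$, and the factors are tangent to $D$ and $D_0$. Since $L$ is locally a direct product, it is so globally. Theorem \ref{main:3} is proved.

\section{Proofs of Theorems \ref{main:4} and \ref{main:5}}\label{sect:4}

\subsection{Toric models}

\begin{Lemma}\label{lem:model}
Let the $\lambda_i$ have disjoint ranges, and let the covectors $f^i_j(\theta_i)$ form a basis for each $\theta$. The operator \eqref{eq:model} is $\gl$-regular, and it is Nijenhuis if and only if \eqref{eq:ode} holds with some functions $c^i_l$.
\end{Lemma}

\begin{proof}
Regularity is clear from \eqref{eq:model}. We treat the $f^i_j$ as rows and put $f^i_0=0$. The operator has the form of Lemma \ref{lem:inv}, with
$$f^l_jB=\lambda_lf^l_j+f^l_{j-1},\qquad f^l_jv_s=\delta_{ls}\delta_{j1}.$$
Differentiate these relations in $\theta_i$. For $l\ne i$ we get $f^l_j\partial_iB=0$ and $f^l_j\partial_iv_s=0$. So the first condition in \eqref{eq:inv} is equivalent to $f^i_j\partial_iB=0$ for $1\le j\le k_i-2$, that is, to
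$$(f^i_j)'(B-\lambda_i)=\lambda_i'f^i_j+(f^i_{j-1})'.$$
The rows annihilated by $B-\lambda_i$ are the multiples of $f^i_1$. Solving these equations successively for $j=1,2,\dots$ gives exactly \eqref{eq:ode}.

If \eqref{eq:ode} holds, then for $s\ne i$ we have $f^i_j(B-\lambda_i)\partial_iv_s=-(f^i_{j-1})'v_s=0$. Hence $(B-\lambda_i)\partial_iv_s=0$ for $s\neq i$, and the second condition in \eqref{eq:inv} holds too.
\end{proof}

Thus closed quotients of toric models are $\gl$-regular Nijenhuis manifolds without constant eigenvalues. We turn to the converse.

\subsection{Action--angle coordinates}

Let $L$ be $\gl$-regular on $\M$ with no constant eigenvalues. By Theorem \ref{main:2} it has no singular points, and by Theorem \ref{main:3} we may identify $\widetilde\M$ with $X$. Denote by $X_\theta\cong\R^m$ the fibre of $X$ over $\theta\in\R^r$. A \emph{vertical automorphism} is a diffeomorphism of $X$ preserving $L$ and all $\theta_i$. Let $\Gamma_0$ be the group of vertical deck transformations. It is contained in $\pi_1(\M')$ and acts on each $X_\theta$ freely and properly. The quotient $X_\theta/\Gamma_0$ is compact, being a component of a fibre of $\M'\to\R^r/\Z^r$.

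Blocks with $k_i=1$ contribute nothing to $X_\theta$. For each of the other blocks we omit the index $i$ and introduce two functions with values in $\R[u]/(u^k)$:
$$T=\theta+x_1u+\dots+x_{k-1}u^{k-1},\qquad Z=\lambda(\theta)+u-\lambda(T)=w\,u+O(u^2).$$
Smooth functions are applied to $T$ by Taylor's formula. We give $x_j$ the weight $j$.

\begin{Lemma}\label{lem:aut}
A vertical automorphism $\gamma$ acts on each block by
\begin{equation}\label{eq:aut}
\gamma^*T=T+\sum_{l=1}^{k-1}b_l(T)\,Z^l,
\end{equation}
where the $b_l$ are smooth functions of one variable. In particular, $\gamma^*w=a\,w$ with $a=a(\theta)>0$, and $\gamma^*x_j-a\,x_j$ is a polynomial in $x_1,\dots,x_{j-1}$ of weighted degree at most $j$, with coefficients smooth in $\theta$.
\end{Lemma}

\begin{proof}
Equations \eqref{eq:chain} say that $F=T$ solves
$$N^*\ddd F-u\,\ddd F+(u\,\partial_uF)\,\ddd\lambda=0.$$
So do $\gamma^*T$ and $\lambda(\theta)+u$. The left-hand side is a derivation in $F$. Hence sums, products and smooth functions of solutions are solutions; in particular, so is every $b(T)Z^l$.

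If a solution has the form $fu^l+O(u^{l+1})$, then $N^*\ddd f=-lf\,\ddd\lambda$. By \eqref{eq:w}, $w^l$ satisfies the same equation. Therefore $f/w^l$ is constant on the fibres of $\theta_i$, say $f=b_l(\theta)w^l$. Subtracting $b_l(T)Z^l$ raises the order in $u$. Starting from $\gamma^*T-T=O(u)$, we obtain \eqref{eq:aut}. Comparing coefficients gives the remaining statements with $a=1-\lambda'b_1$. This factor is positive because $w$ and $\gamma^*w$ are.
\end{proof}

\begin{Lemma}\label{lem:abelian}
The group $\Gamma_0$ is isomorphic to $\Z^m$.
\end{Lemma}

\begin{proof}
Fix $\theta$ with $\lambda_i'(\theta_i)\ne0$ for all $i$. In each block we can then express $T-\theta$ as a power series in $u-Z$. So the coefficients of $Z=z_1u+\dots+z_{k-1}u^{k-1}$ are coordinates on the fibre of the block, subject only to $z_1=w>0$. We have $\gamma^*Z=Z-\bigl(\lambda(\gamma^*T)-\lambda(T)\bigr)$. By \eqref{eq:aut}, a vertical automorphism therefore acts on this fibre by $Z\mapsto g(u,Z)$, where
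$$g(u,z)=a_1(u)z+a_2(u)z^2+\dots\mod(u,z)^k,\qquad a_1(0)>0.$$
These polynomials form a Lie group under composition in $z$. It acts faithfully, as one sees by substituting $Z=z_1u$. Let $G$ be the product of these groups over all blocks, and let $G_0$ be the subgroup of maps that are linear in $z$. The group $G_0$ is isomorphic to $\R^m$ and acts simply transitively on $X_\theta$. Since $\Gamma_0$ acts freely and properly, it is a discrete subgroup of $G$.

In each block, an element of $G$ translates $\log z_1$ by $\log a_1(0)$. As $X_\theta/\Gamma_0$ is compact, the translation vectors of the elements of $\Gamma_0$ come within a bounded distance of every point. Hence there is $\gamma\in\Gamma_0$ with $a_1(0)<1$ in all blocks. For $l\ge2$, the element $a_1^l-a_1$ is then invertible in $\R[u]/(u^k)$. Conjugation by $z\mapsto z+b(u)z^l$ changes $a_l$ by $\pm\, b\,(a_1^l-a_1)$ and does not affect the lower terms. So we can remove the non-linear terms of $\gamma$ one after another. After conjugating $\Gamma_0$ in $G$, we may assume that $\gamma(z)=\beta(u)z$ with $0<\beta(0)<1$ in every block.

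Let $\delta\in\Gamma_0$ be given by $\delta(z)=\sum_la_lz^l$. As $s\to\infty$,
$$\gamma^{-s}\delta\gamma^s(z)=\sum_la_l\,\beta^{s(l-1)}z^l\longrightarrow a_1z.$$
By discreteness this sequence is eventually constant, and so $\delta\in G_0$. Thus $\Gamma_0$ is a discrete cocompact subgroup of $G_0\cong\R^m$.
\end{proof}

This argument used only one fibre, on which all $\lambda_i'$ are non-zero. The next lemma treats all fibres at once.

\begin{Lemma}\label{lem:action}
The action of $\Gamma_0\cong\Z^m$ extends uniquely to a smooth action of $\R^m$ by vertical automorphisms. This action is simply transitive on every $X_\theta$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be a vertical automorphism. In one block, let $\mathcal P$ be the space of polynomials in $x_1,\dots,x_{k-1}$ of weighted degree at most $k-1$. By Lemma \ref{lem:aut}, $\gamma^*$ acts on $\mathcal P$ by a matrix $C(\theta)$ that is smooth in $\theta$ and, in the lexicographically ordered monomial basis, triangular with positive diagonal. Put $C^\tau=\exp(\tau\log C)$, with the principal logarithm, and define $\gamma^\tau$ in every block by
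$$(\gamma^\tau)^*\theta=\theta,\qquad(\gamma^\tau)^*x_j=C^\tau x_j.$$
For $\tau\in\Z$ this is the usual power of $\gamma$.

The matrices $C^\tau$ and $\partial_\theta(C^\tau)$ are blocks of the $\tau$-th power of $\left(\begin{smallmatrix}C&C'\\0&C\end{smallmatrix}\right)$. So, for fixed $\theta$, their entries are finite sums $\sum p_\nu(\tau)e^{s_\nu\tau}$ with polynomials $p_\nu$ and real $s_\nu$. Such sums form an algebra, and a non-zero one has finitely many real zeros. Consequently, a polynomial relation between these entries that holds for all $\tau\in\Z$ holds for all $\tau\in\R$.

We apply this twice. First, $(\gamma^\tau)^*f=C^\tau f$ for all $f\in\mathcal P$. So $\gamma^\tau$ is a one-parameter group, and it preserves $X$ because $(\gamma^\tau)^*w=a^\tau w$. Second, the functions $(\gamma^\tau)^*x_j$ satisfy \eqref{eq:chain}, which means that $\gamma^\tau$ preserves $L$.

Commuting matrices have commuting logarithms. Hence, for a basis $\gamma_1,\dots,\gamma_m$ of $\Gamma_0$, the maps $\gamma_1^{\tau_1}\cdots\gamma_m^{\tau_m}$ define the required action. It is unique: a matrix with positive spectrum has only one root of each order with positive spectrum, so by Lemma \ref{lem:aut} the action of $\mathbb Q^m$ is determined by that of $\Z^m$.

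The torus $\R^m/\Z^m$ now acts on the closed aspherical $m$-manifold $X_\theta/\Gamma_0$. An orbit map induces an isomorphism of fundamental groups, so it is a homotopy equivalence of closed $m$-manifolds and is therefore surjective. Thus the action is transitive and the orbit map is a covering. Being an isomorphism on $\pi_1$, it is a diffeomorphism.
\end{proof}

Let $\sigma(\theta)\in X_\theta$ be the point at which $x^i_j=0$ for all $i$ and all $j\ge1$. By Lemma \ref{lem:action}, $(\theta,\varphi)\mapsto\varphi\cdot\sigma(\theta)$ is a diffeomorphism $\R^r\times\R^m\to X$. In these coordinates $L$ does not depend on $\varphi$, and $\Gamma_0=\Z^m$.

For $j\ge1$, let $\alpha^i_j$ be the $\R^m$-invariant $1$-form that equals $\ddd x^i_j$ at the points of $\sigma$. It vanishes on the vectors $\partial_s$, since $x^i_j=0$ on $\sigma$. By Lemma \ref{lem:aut}, $\R^m$ acts on each block separately, so the coefficients of $\alpha^i_j$ depend on $\theta_i$ only. Thus $\alpha^i_j=\langle f^i_j(\theta_i),\ddd\varphi\rangle$, and together with the $\ddd\theta_i$ these forms are a coframe. At the points of $\sigma$, equations \eqref{eq:block} become \eqref{eq:model}. By invariance, \eqref{eq:model} holds everywhere, and by Lemma \ref{lem:model} we have a toric model.

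Consider a lift of an isomorphism between two closed manifolds presented in this way, for example a deck transformation. It preserves the ordered eigenvalues and hence the foliations $\mathcal F_i$, so it acts on $\theta$ by $\theta_i\mapsto\psi_i(\theta_i)$. It therefore conjugates vertical automorphisms to vertical automorphisms, and one lattice $\Gamma_0$ to the other by some $A\in\mathrm{GL}(m,\Z)$. By the uniqueness in Lemma \ref{lem:action}, it conjugates the $\R^m$-actions by the same $A$. So it has the form \eqref{eq:affine}.

Finally, $\pi_1(\M')/\Gamma_0$ acts on $\R^r$ as a subgroup of finite index in $\Z^r$. Hence $\M'$ is a $\mathsf T^m$-bundle over a torus. This completes the proof of Theorem \ref{main:4}.

\subsection{Realisation of torus bundles}

We prove Theorem \ref{main:5} with $r=1$, $m=n-1$ and all $c_l=0$. Let $F(\theta)$ be the matrix with rows $f_1,\dots,f_m$, let $E_{jl}$ be the matrix units, and put $J=\sum_{j<m}jE_{j,j+1}$. Equations \eqref{eq:ode} hold if
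\begin{equation}\label{eq:control}
F'=\Bigl(b_0J+\sum_{l=1}^mb_lE_{ml}\Bigr)F,\qquad\lambda'=b_0,\qquad F(0)=\mathrm{Id},\quad\lambda(0)=0,
\end{equation}
where $b_0,\dots,b_m$ are arbitrary functions. It suffices to find analytic $1$-periodic $b_l$ with $b_0\not\equiv0$ such that $(F(1),\lambda(1))=(A^{-1},0)$. Indeed, $\lambda$ is then periodic and $F(\theta+1)=F(\theta)A^{-1}$. So the forms $\alpha_j$ are invariant under $(\theta,\varphi)\mapsto(\theta+1,A\varphi)$, and the toric model descends to the mapping torus.

Equations \eqref{eq:control} form a control system on the connected group $\mathrm{GL}^+(m,\R)\times\R$, with generators $W_0=(J,1)$ and $W_l=(E_{ml},0)$. Since
$$[J,E_{jl}]=(j-1)E_{j-1,l}-l\,E_{j,l+1}\qquad(E_{j,m+1}=0),$$
these generate the whole Lie algebra. As in the standard proof of the Chow--Rashevskii theorem \cite{Jur}, some product map
$$\Pi(\tau_1,\dots,\tau_N)=\exp(\tau_NW_{l_N})\cdots\exp(\tau_1W_{l_1})$$
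is then a submersion at some point $\tau^0$. Every element of the group is a product of such exponentials. After appending further factors, we may assume that $\Pi(\tau^0)=(A^{-1},0)$ and that some factor with $l_\nu=0$ has $\tau^0_\nu\ne0$.

Take bump functions $\beta_1,\dots,\beta_N$ with integral $1$ and consecutive disjoint supports in $(0,1)$, and set $b_l=\sum_{\nu:\,l_\nu=l}\tau_\nu\beta_\nu$. Then $(F(1),\lambda(1))=\Pi(\tau)$. Replace the $\beta_\nu$ by uniformly close $1$-periodic trigonometric polynomials. Near $\tau^0$, the map $\tau\mapsto(F(1),\lambda(1))$ changes only slightly in the $C^1$ norm. So it still takes the value $(A^{-1},0)$ at a point close to $\tau^0$, and there $b_0\not\equiv0$. Theorem \ref{main:5} is proved.

\end{document}
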